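\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{On Kleitman's Theorem and Descartes' rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleitman's Theorem determines the largest size of a subset of $\{0,1\}^n$ of diameter at most $d$. We give a short proof, which treats even and odd $d$ together and needs no compressions, induction or eigenvalues. A set exceeding the bound would produce a non-zero polynomial that is divisible by $(1-u)^{n-d}$ but has fewer than $n-d$ sign changes, contrary to Descartes' rule of signs. The same polynomial gives a short proof of the extension by Huang, Klurman and Pohoata to the distance set $\{2s+1,\dots,2t\}$, with their assumption that $n$ is sufficiently large weakened to $n\ge 2s+2t+1$.
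\end{abstract}

\section{Introduction}

An isodiametric problem asks how large a set of given diameter can be. In Euclidean space the answer is given by a ball. Erd\H{o}s conjectured a similar answer for the hypercube with the Hamming distance $d(\vec x,\vec y)=|\{i: x_i\ne y_i\}|$, and Kleitman \cite{kleitman} confirmed it in 1966.

\begin{theorem}\label{thm_kleitman}
Let $0\le d<n$ be integers, and let $\mathcal F\subset\{0,1\}^n$ satisfy $d(\vec x,\vec y)\le d$ for all $\vec x,\vec y\in\mathcal F$. Then
$$|\mathcal F|\le
\begin{cases}
\sum_{i=0}^{t}\binom{n}{i} & \text{if } d=2t,\\[6pt]
2\sum_{i=0}^{t}\binom{n-1}{i} & \text{if } d=2t+1.
\end{cases}$$
\end{theorem}

Equality holds for a Hamming ball of radius $t$ in the first case, and for the union of two such balls with adjacent centers in the second. The classical proof compresses $\mathcal F$ to a down-set. This reduces the problem to Katona's intersection theorem \cite{katona}, which is then proved by a further shifting or shadow argument (see \cite{ak} for short versions).

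Huang, Klurman and Pohoata \cite{hkp} found an algebraic proof. For each parity of $d$ they construct a weighted adjacency matrix, determine the signs of its eigenvalues by generating functions, and apply Cvetkovi\'c's inertia bound. Their method extends to intervals of allowed distances, and gives the following result for sufficiently large $n$, with part (ii) in its asymptotic form.\footnote{In the arXiv version of \cite[Theorem 1.2]{hkp}, the second term of the sum in (i) is misprinted as $\binom{n}{t-s+1}$ instead of $\binom{n}{t-s-1}$. That paper also contains an independent result on intersective sets in $\mathbb F_p^N$, which we do not discuss.} We state it with the explicit ranges of $n$ that are proved below.

\begin{theorem}\label{thm_interval}
Let $t>s\ge0$ be integers, and suppose that all distances between distinct vectors of $\mathcal F\subset\{0,1\}^n$ belong to $\mathcal L$.
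\begin{itemize}
\item[(i)] If $\mathcal L=\{2s+1,\dots,2t\}$ and $n\ge 2s+2t+1$, then
$$|\mathcal F|\le\sum_{i=0}^{t-s}\binom ni.$$
\item[(ii)] If $\mathcal L=\{2s+1,\dots,2t+1\}$ and $n\ge 2s+2t+2$, then
$$|\mathcal F|\le2\sum_{i=0}^{t-s}\binom{n-1}{i}=(2+o(1))\binom{n}{t-s}.$$
\end{itemize}
\end{theorem}

A slightly weaker form of (i) is proved in full in \cite{hkp}, while the sign calculations needed for (i) and (ii) are omitted there. Zhao and Ge \cite{zg} recently obtained both bounds for large $n$, as part of a result on arbitrary fixed distance sets, by combining the inertia bound with a recurrence for Fourier coefficients. Dong, Gao, Liu, Ouyang and Zhou \cite{dgloz} used theorems on restricted intersections to find the sharp asymptotics for fixed $s$ and $t$.

In this paper we derive both theorems from a single polynomial, whose coefficients are sums of squares taken with alternating signs. Their signs are therefore known without any calculation. If $\mathcal F$ is large, counting dimensions lets us make some of these coefficients vanish, and this removes sign changes. If $\mathcal F$ has small diameter, the polynomial has a root of high multiplicity at $1$, and this forces sign changes. Comparing the two counts gives exactly Kleitman's bound.

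Section \ref{sec_kleitman} carries out this argument, and Section \ref{sec_interval} proves Theorem \ref{thm_interval}. No outside results are used in either proof.

\section{A short proof of Kleitman's Theorem}\label{sec_kleitman}

From now on we write the hypercube as $\{-1,1\}^n$. We begin with two lemmas whose ingredients are classical. The identity in the first is that of MacWilliams \cite{macwilliams}, in the sum-of-squares form underlying Delsarte's inequalities \cite{delsarte}. Choosing a vector orthogonal to prescribed characters is the usual first step in proving bounds of inertia type (see \cite{ns} and \cite[Lemma 2.1]{dhy}).

\begin{lemma}\label{lem_poly}
Let $K\subset\{0,\dots,n\}$ and $\mathcal F\subset\{-1,1\}^n$, with $|\mathcal F|>\sum_{k\in K}\binom nk$. Then there is a non-zero function $f:\mathcal F\to\mathbb R$ such that the polynomial
\begin{equation}\label{eq_P}
P(u)=\sum_{\vec x,\vec y\in\mathcal F}f(\vec x)f(\vec y)\,(1+u)^{d(\vec x,\vec y)}(1-u)^{n-d(\vec x,\vec y)}
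\end{equation}
has the form $\sum_{k=0}^n(-1)^kw_ku^k$, where $w_k\ge0$ for all $k$, and $w_k=0$ for $k\in K$.
\end{lemma}

\begin{proof}
For every $f$ we have
$$P(u)=\sum_{\vec x,\vec y\in\mathcal F}f(\vec x)f(\vec y)\prod_{i=1}^n(1-ux_iy_i)
=\sum_{S\subset[n]}(-u)^{|S|}\Big(\sum_{\vec x\in\mathcal F}f(\vec x)\prod_{i\in S}x_i\Big)^2.$$
Requiring the inner sum to vanish whenever $|S|\in K$ imposes fewer than $|\mathcal F|$ homogeneous linear equations on $f$, so there is a non-zero solution.
\end{proof}

The second lemma is a special case of Descartes' rule of signs, and we recall its standard proof. Sign changes of a polynomial are counted along its sequence of coefficients, with zeros deleted.

\begin{lemma}\label{lem_descartes}
A non-zero real polynomial $P(u)=\sum_k p_ku^k$ that is divisible by $(1-u)^m$ has at least $m$ sign changes.
\end{lemma}

\begin{proof}
Suppose there are $c<m$ sign changes. Placing one simple root strictly between the two indices of each change, we obtain a polynomial $q$ of degree $c$ with $q(k)p_k>0$ whenever $p_k\ne0$. Thus $\sum_kq(k)p_k>0$. But this sum is a linear combination of the numbers $\sum_k k(k-1)\cdots(k-j+1)p_k=P^{(j)}(1)$ with $0\le j\le c$, and these are all zero.
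\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_kleitman}]
Put $a=\lfloor d/2\rfloor+1$ and $b=n-\lceil d/2\rceil$, so that $b-a=n-d-1\ge0$. Let $K$ consist of those numbers
$$a-1,\ a-3,\ a-5,\ \dots\qquad\text{and}\qquad b+1,\ b+3,\ b+5,\ \dots$$
that lie in $\{0,\dots,n\}$. The claimed bound is exactly $\sum_{k\in K}\binom nk$. Indeed, since $\binom nk=\binom n{n-k}$, this sum equals $\binom nt+\binom n{t-1}+\dots+\binom n0$ when $d=2t$. When $d=2t+1$ it equals $2\big(\binom nt+\binom n{t-2}+\cdots\big)$, which is $2\sum_{i=0}^t\binom{n-1}i$ by Pascal's rule.

Suppose that $|\mathcal F|$ exceeds this bound, and take $f$ and $P$ from Lemma \ref{lem_poly}. We have $P(-1)=2^n\sum_{\vec x}f(\vec x)^2>0$, so $P$ is non-zero. Every term of \eqref{eq_P} is divisible by $(1-u)^{n-d}$, so $P$ has at least $n-d$ sign changes by Lemma \ref{lem_descartes}.

However, by the choice of $K$, all non-zero coefficients of $P$ in degrees at most $a$ have sign $(-1)^a$, and all those in degrees at least $b$ have sign $(-1)^b$. Hence $P$ has at most $b-a=n-d-1$ sign changes, a contradiction.
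\end{proof}

\section{Extension to intervals of distances}\label{sec_interval}

When small distances are forbidden as well, the off-diagonal terms of \eqref{eq_P} share a power of $1+u$ in addition to a power of $1-u$. We divide by suitable powers of both and inspect one coefficient. This is easiest when all distances are even, so we treat that case first. We write $[u^r]$ for the coefficient of $u^r$ in a formal power series.

\begin{lemma}\label{lem_even}
Let $t>s\ge0$, $r=t-s$ and $n\ge2s+2t+2$. If all distances between distinct vectors of $\mathcal F\subset\{-1,1\}^n$ belong to $\{2s+2,2s+4,\dots,2t\}$, then
$$|\mathcal F|\le\binom nr+\binom n{r-2}+\binom n{r-4}+\cdots=\sum_{i=0}^r\binom{n-1}i.$$
\end{lemma}

\begin{proof}
Suppose not, and take $f$ and $P$ from Lemma \ref{lem_poly} with $K=\{r,r-2,\dots\}$. The power series
$$Q(u)=\frac1{(1+u)^{2s+1}(1-u)^{n-2t-1}}=\frac1{(1-u^2)^{2s+1}(1-u)^{n-2s-2t-2}}$$
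has non-negative coefficients, as its second expression shows. All non-zero coefficients of $P$ in degrees at most $r$ have sign $(-1)^{r+1}$. Therefore
\begin{equation}\label{eq_sign}
(-1)^r[u^r]\,P(u)Q(u)\le0.
\end{equation}

Now compute the same coefficient from \eqref{eq_P}. A pair $\vec x\ne\vec y$ at distance $2j$ contributes $f(\vec x)f(\vec y)g(u)$ to $PQ$, where
$$g(u)=(1+u)^{2j-2s-1}(1-u)^{2t-2j+1}.$$
The two exponents are positive and odd, and their sum is $2r$. Hence $u^{2r}g(1/u)=-g(u)$, which gives $[u^r]g=0$. Only the pairs $\vec x=\vec y$ remain, and after replacing $u$ by $-u$ we find
$$(-1)^r[u^r]\,P(u)Q(u)=\Big(\sum_{\vec x\in\mathcal F}f(\vec x)^2\Big)\cdot[u^r]\frac{(1+u)^{2t+1}}{(1-u)^{2s+1}}>0.$$
This contradicts \eqref{eq_sign}.
\end{proof}

It remains to apply two standard parity reductions (compare \cite[Section 4]{frankl} and \cite{zg}).

\begin{proof}[Proof of Theorem \ref{thm_interval}]
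Two vectors in $\{-1,1\}^n$ are at even distance exactly when the products of their coordinates agree.

For (i), append to each $\vec x\in\mathcal F$ the coordinate $x_1x_2\cdots x_n$. This raises odd distances by one and preserves even distances. Lemma \ref{lem_even} then applies in dimension $n+1$ and gives the bound.

For (ii), split $\mathcal F$ into two parts according to the value of $x_1x_2\cdots x_n$, and apply Lemma \ref{lem_even} to each part.
\end{proof}

\noindent\textbf{Remark.} The assumption on $n$ in Lemma \ref{lem_even} was used only to obtain \eqref{eq_sign}. If $K$ is taken to contain all degrees up to $r$, the left side of \eqref{eq_sign} is zero for every $n$. Thus for $\mathcal L=\{2s+1,\dots,2t\}$ and arbitrary $n$, the same proof gives
$$|\mathcal F|\le\sum_{i=0}^{r}\binom{n+1}i=\binom n{r}+2\sum_{i=0}^{r-1}\binom ni.$$
This is the weaker form of (i) mentioned in the introduction \cite[Theorem 3.1]{hkp}.

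\section{Concluding Remarks}

We end with a comparison to the spectral method and a question.

\begin{itemize}
\item The set $K$ in the proof of Theorem \ref{thm_kleitman} indexes precisely the eigenspaces counted in \cite{hkp}, and we owe its choice to that paper. There, an explicit matrix must be found whose eigenvalues single out this set, and its spectrum must be analyzed. Counting sign changes makes both steps unnecessary. Lemma \ref{lem_even} is closer to earlier work. It can be viewed as an instance of the harmonic bound of Nozaki and Shinohara \cite{ns}, with the series $Q$ displaying all the required signs at once. Rational generating functions are also used to determine signs in \cite{hkp}.

\item The condition $n\ge2s+2t+1$ in Theorem \ref{thm_interval}(i) cannot be weakened to $n\ge 2s+2t$. For $s=0$ and $n=2t$, the whole hypercube exceeds the bound. For $t=s+1$, suppose a Hadamard matrix of order $4s+4$ exists. Normalize one column to be constant, and delete it together with one other column. The rows are then $n+2$ vectors of length $n=4s+2=2s+2t$ with distances in $\{2s+1,2s+2\}$, whereas the bound would be $n+1$. What is the least threshold for the remaining pairs $(s,t)$?
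\end{itemize}

\end{document}
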